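\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\g}{\mathsf g}

\begin{document}
\title{The Spectral Zeta Function for Laplace Operators on Manifolds\\ with a Power-Type Singularity of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Friedrichs Laplacian on a warped product $(0,b]\times_f N$ whose warping function behaves like $r^\delta$ at $r=0$, where $\delta$ is any real number. When $f/r^\delta$ has an expansion in powers of $r$, we continue the spectral zeta function to the whole plane, locate its poles, and compute the functional determinant and the heat kernel coefficients. The condition $f\sim r^\delta$ alone is shown to be insufficient. The continuation and the complete heat trace expansion are then extended, for every $\delta$, to metrics $\dd r^2+r^{2\delta}\g_r$ that are not warped products. As an application, the spectrum of a gas giant metric of finite volume determines its exponent.
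\end{abstract}

\section{Introduction}

Much of the information carried by the eigenvalues $\lambda_n$ of a Laplace operator is read off from the function $\zeta(s)=\sum_n\lambda_n^{-s}$. On a smooth compact manifold this function extends meromorphically to $\mathbb C$, has simple poles, and is regular at the origin. Its residues are coefficients of the small-time expansion of the heat trace \cite{gilkey}. In quantum field theory $e^{-\zeta'(0)}$ serves as the functional determinant, and the behavior at $s=-1/2$ governs the Casimir energy \cite{kirsten}. All these facts have to be reexamined when the metric is singular.

Warped products $I\times_fN$ are a natural testing ground. For $f$ smooth and positive on a closed interval, Fucci and Kirsten \cite{FK} continued $\zeta(s)$ by means of a WKB expansion and derived the determinant and the heat kernel coefficients; see also \cite{JKL,LV}. In their concluding remarks they ask for an extension to warping functions that vanish at one or both endpoints, and in particular to $f(r)\sim r^\delta$ with $\delta\ne1$.

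The value $\delta=1$ gives a cone, which is well understood \cite{cheeger,BS,BKD}. For $\delta>1$ one obtains a horn. Anomalous powers of $t$ in the heat trace of a planar cusp go back to Stewartson and Waechter \cite{SW}. Gell-Redman and Swoboda \cite{GS} proved a heat trace expansion for $\delta\ge3$, under a Witt condition and for metrics that agree with the exact model up to $O(r^\delta)$. Their setting includes forms and edges, which ours does not. Spreafico \cite{spreafico} studied the spectrum and the analytic torsion of horns, Pliakis \cite{pliakis} the heat expansion on singular analytic hypersurfaces, and Avramidi \cite{avramidi} found heat coefficients built from the zeta function of $N$ on complete cusps. Negative $\delta$ gives Grushin and gas giant metrics, for which the leading asymptotics is known \cite{CPR,CDHT}. Colin de Verdi\`ere, Dietze, de Hoop and Tr\'elat \cite[Sec.~2.2]{CDHT} ask for the next term of the heat trace, and whether $\delta$ can be recovered when the volume is finite. We are not aware of a complete expansion for general $\delta$.

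In this paper we treat every real $\delta$. For warped products over any compact $N$, with or without boundary, we show that $\Gamma(s)\zeta(s)$ is meromorphic with poles of order at most two in an explicit set, and that the heat trace has a complete expansion (Theorem \ref{t1}). We decide exactly when $\zeta$ is regular at the origin and give formulas for the determinant and the heat coefficients (Theorems \ref{t2} and \ref{t3}). For closed $N$ we then remove the warped product assumption from Theorem \ref{t1} (Theorem \ref{t4}), which answers the two questions of \cite{CDHT} (Corollary \ref{gas}). Our starting point is Hadamard's variation with respect to the position of the boundary. It lets us use the WKB series of \cite{FK} only near a regular endpoint, while the singular endpoint enters through a coercive form.

The paper is arranged as follows. Section \ref{s2} describes the geometry and section \ref{s3} the WKB approximation. The analytic continuation is carried out in section \ref{s4}, and it is applied to the determinant in section \ref{s5} and to the heat kernel coefficients in section \ref{s6}. General metrics are treated in section \ref{s7}.

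\section{The Spectral Zeta Function}\label{s2}

Let $N$ be a compact Riemannian manifold of dimension $d\ge1$, with Dirichlet or Neumann conditions if it has a boundary, and put $D=d+1$. All Laplacians are taken nonnegative. The eigenvalues of $\Delta_N$ are written $\nu^2$, with multiplicity $d(\nu)$, and $\zeta_N(w)=\sum_{\nu>0}d(\nu)\nu^{-2w}$. We use the expansion \cite{gilkey}
\[
\Tr e^{-t\Delta_N}\sim\sum_{j\ge0}\cA^N_{j/2}\,t^{(j-d)/2}.
\]
It implies that $\Gamma(w)\zeta_N(w)$ is meromorphic and bounded in vertical strips away from its poles. These are simple and lie at $w=(d-j)/2$. The residues are $\cA^N_{j/2}$, except that $d(0)$ must be subtracted at $w=0$.

Fix a set $E\subset[0,\infty)$ that contains $0$, is closed under addition, and is finite in bounded intervals. Below, $\alpha$ always runs over $E$. A bounded family $X(r)$, $0<r\le b$, in a Banach space has an \emph{$E$-expansion} if $X(r)=\sum_{\alpha<K}r^\alpha X_\alpha+O(r^K)$ for every $K$. In that case
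\begin{equation}\label{mellin}
\int_0^br^{\beta-1}X(r)\,\dd r=\sum_{\alpha<K}\frac{X_\alpha b^{\beta+\alpha}}{\beta+\alpha}+(\text{holomorphic for }\Re\beta>-K),
\end{equation}
and divergent integrals of this type are understood through this continuation. We write $[X]_0$ for the coefficient of $r^0$ in an expansion in real powers of $r$.

Let $M=(0,b]\times_fN$ have the line element $\dd r^2+f^2(r)\,\dd\Sigma^2$, and put $\vartheta=r\partial_r$. Our hypothesis is
\begin{equation}\label{hyp}
f(r)=r^\delta h(r),\quad \delta\in\mathbb R,\quad h>0,\quad h(0)=1,\quad \vartheta^jh\text{ has an $E$-expansion for all }j\ge0 .
\end{equation}
The normalization $h(0)=1$ only rescales $N$. If $h$ is smooth on $[0,b]$ one may take $E=\mathbb N_0$, and for a pure power $E=\{0\}$. The Friedrichs Laplacian $\Delta_M$, with Dirichlet condition at $r=b$, is the direct sum of $d(\nu)$ copies of the Friedrichs extensions of
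\[
L_\nu=-f^{-d}\partial_rf^d\partial_r+\nu^2f^{-2}\quad\text{on } C_c^\infty(0,b)\subset L^2(f^d\dd r).
\]
Thus $\zeta(s)=\sum_{\nu\ge0}d(\nu)\zeta_\nu(s)$, where $\zeta_\nu$ is the zeta function of $L_\nu$. Its poles will belong to the classical set $\cS=\{(D-n)/2:n\in\mathbb N_0\}$ or to the set
\begin{equation}\label{T}
\cT=\begin{cases}
\Big\{\dfrac{(1-\delta)(d-j)-\alpha}{2}\Big\},&\delta\le1,\\[3mm]
\Big\{\dfrac{(\delta-1)(1-2j)-\alpha}{2\delta}\Big\}\cup\Big\{-\dfrac\alpha2\Big\},&\delta>1,
\end{cases}\qquad j\in\mathbb N_0,\ \alpha\in E .
\end{equation}
To pass from poles to heat coefficients we need a growth estimate.

\begin{lemma}\label{PL}
Let $F$ be meromorphic with real poles, and bounded on all vertical lines far enough to the right. Suppose that $F(s)=O(e^{C|\Im s|})$ for $|\Im s|\ge1$ in every vertical strip, with $C$ independent of the strip. Then the same holds for every $C>0$.
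\end{lemma}
\begin{proof}
Take $\sigma_1$ large and $2a=C/(\sigma_1+\sigma)$. The function $F(s)e^{-ia(s-\sigma_1)^2}$ is bounded on the boundary of the half-strip $-\sigma\le\Re s\le\sigma_1$, $\Im s\ge1$, hence inside by the Phragm\'en--Lindel\"of principle. So $F(s)=O(e^{2a(\sigma_1-\Re s)\Im s})$, and $a\to0$ as $\sigma\to\infty$. The lower half-plane is symmetric.
\end{proof}

The lemma applies to $\zeta_N$. Whenever it applies to a spectral zeta function $\zeta$, the product $\Gamma\zeta$ decays exponentially in strips, and Mellin inversion turns its poles into a complete heat trace expansion.

\section{The WKB Approximation of the Logarithmic Derivative}\label{s3}

If $(L_\nu+z)u=0$, then $m=ru'/u$ satisfies the Riccati equation
\begin{equation}\label{ric}
\vartheta m+m^2+(d\ell-1)m=q^2,\qquad \ell=\vartheta\ln f,\quad q^2=r^2\big(z+\nu^2f^{-2}\big).
\end{equation}
Put $\omega=\nu^2r^2/(fq)^2$, so that $\vartheta\ln q=1-\ell\omega$ and $\vartheta\omega=-2\ell\omega(1-\omega)$. Then (\ref{ric}) has the formal solution $\sum_{i\ge-1}q^{-i}P_i(\omega,r)$, where $P_{-1}=1$, $P_0=\ell(\omega-d)/2$ and, for $i\ge0$,
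\[
-2P_{i+1}=\big[\vartheta-2\ell\omega(1-\omega)\partial_\omega-i(1-\ell\omega)+d\ell-1\big]P_i+\sum_{n=0}^iP_nP_{i-n},
\]
with $\vartheta$ acting at fixed $\omega$. We write $P_i=\sum_kP_{i,k}(r)\omega^k$. The $P_{i,k}$ are polynomials in $\ell,\vartheta\ell,\dots$, and for $i\ge1$ they equal $r^{i+1}f^{2k}F_{k,i}$ in the notation of \cite{FK}.

\subsection{The Rescaled Problem}

We rescale $(0,r)$ to $(0,1)$ and allow complex coefficients. Fix $L\geq0$. Let $\mathcal B$ be the Banach space of bounded continuous functions on $(0,1]$ that are $C^{L+4}$ on $[1/2,1]$. For large $K_0$ and small $\varepsilon$ set
\[
\mathcal U=\{\psi\in\mathcal B:\|\psi\|<K_0,\ \sup|\Im\psi|<\varepsilon\},\qquad \Sigma=\{|\mu|<\varepsilon\}\cup\{|\arg\mu|<\varepsilon\}.
\]
Let $\psi\in\mathcal U$ and $\mu\in\Sigma$. Let $\xi\in\Sigma$ if $\delta<1$, and $\xi\ge0$ if $\delta\ge1$. With $F=x^\delta e^{\psi}$ define
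\[
\fa(u,v)=\int_0^1\big[u'v'+(\mu+\xi F^{-2})uv\big]F^d\,\dd x .
\]
Let $V$ be the completion of $C_c^\infty(0,1)$ for the norm $\|u\|_V^2=\int_0^1[|u'|^2+(|\mu|+|\xi|x^{-2\delta})|u|^2]x^{d\delta}\dd x$. By the Cauchy--Schwarz inequality, applied from the left endpoint if $d\delta<1$ and from the right one otherwise, $|u(x)|^2\le Cx^{1-d\delta}(1+|\ln x|)\int|u'|^2x^{d\delta}\dd x$. Hence
\begin{equation}\label{hardy}
\int_0^1x^{-2\beta}|u|^2x^{d\delta}\dd x\le C_\beta\int_0^1|u'|^2x^{d\delta}\dd x\qquad(\beta<1).
\end{equation}
For small $\varepsilon$, each term of $\fa(u,\bar u)$ either has small argument or is absorbed by (\ref{hardy}). So $\Re\,\fa(u,\bar u)\ge c\|u\|_V^2$ uniformly. Fix a smooth $\chi_0$ that vanishes on $(0,1/2]$ and equals $1$ on $[3/4,1]$. There is a unique $u\in\chi_0+V$ with $\fa(u,V)=0$, and we put
\[
m(\mu,\xi;\psi)=u'(1)=F(1)^{-d}\fa(u,\chi_0)=F(1)^{-d}\fa(u,u).
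\]

\begin{lemma}\label{wkb}
The function $m$ is holomorphic in $(\mu,\psi)$, and for $\delta<1$ also in $\xi$. With $T^2=1+|\mu|+|\xi|$ one has $m=O(T^2)$, and for large $T$, uniformly,
\[
m=\sum_{i=-1}^Lq^{-i}P_i\Big|_{x=1}+O(T^{-L-1}).
\]
Here $q$ and $P_i$ are formed with $(x,F,\mu,\xi)$ in place of $(r,f,z,\nu^2)$.
\end{lemma}
\begin{proof}
Holomorphy and the bound $O(T^2)$ follow from the Lax--Milgram lemma. For large $T$ and $x\in[1/2,1]$ we have $|q|\asymp\Re q\asymp T$ and $\omega=O(1)$. Put
\[
v=\chi_0\exp\Big(-\int_x^1\sum_{i\le L+2}q^{-i}P_i\,\frac{\dd y}{y}\Big),\qquad e=-F^{-d}(F^dv')'+(\mu+\xi F^{-2})v .
\]
The recursion gives $e=O(T^{-L-2})$, the terms containing derivatives of $\chi_0$ being exponentially small. Since $u-v\in V$ and $\fa(u-v,\phi)=-\int e\phi F^d$ for $\phi\in V$, coercivity gives $\|u-v\|_V=O(T^{-L-2})$. Therefore
\[
F(1)^d\big(m-v'(1)\big)=\fa(u-v,\chi_0)+\int_0^1e\chi_0F^d\dd x=O(T^{-L-1}).\qedhere
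\]
\end{proof}

We apply the lemma to $\psi_r(x)=\ln h(rx)$, which has an $E$-expansion in $\mathcal B$ with leading term $0$. By Cauchy's estimates, composition with a bounded holomorphic map preserves $E$-expansions. Consequently \emph{each remainder below has an $E$-expansion in $r$, at fixed $\mu$ and $\xi$, whose coefficients and errors obey the same bound as the remainder itself}.

\subsection{The Mellin Transform}

For $R(\mu)$ holomorphic near $0$ and of polynomial growth on $[0,\infty)$, and for small $\mu_0>0$, define
\[
\cM[R](s)=-\frac1{\Gamma(-s)}\Big(\sum_{k\ge0}\frac{R^{(k)}(0)}{k!}\frac{\mu_0^{k-s}}{k-s}+\int_{\mu_0}^\infty\mu^{-s-1}R(\mu)\,\dd\mu\Big).
\]
Then $\cM[(\mu+a)^{-p}]=-a^{-s-p}\,\Gamma(s+p)/\Gamma(p)$. Suppose that $R=O(T^{-L-1})$ on the positive axis and on a fixed disc, and let $0\le\sigma\le(L+1)/2$. Then $\cM[R]$ is holomorphic for $\Re s>-\sigma$, and, locally uniformly in $\Re s$,
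\begin{equation}\label{rem}
\cM[R](s)=O\big(e^{2|\Im s|}(1+|\xi|)^{\sigma-(L+1)/2}\big),\qquad \cM[R](0)=-R(0).
\end{equation}

Put $G(s,\xi,r)=\cM[m(\cdot,\xi;\psi_r)](s)$ and $\hat\xi=\xi/h^2(r)$. For $\xi$ real and bounded away from $0$, Lemma \ref{wkb} gives
\begin{equation}\label{G1}
G=\sum_{i=-1}^L\Gamma\big(s+\tfrac i2\big)\gamma_i(s,r)\,\hat\xi^{-s-i/2}+G_L^*,\qquad
\gamma_i(s,r)=-\sum_k\frac{(s+i/2)_k}{\Gamma(k+i/2)}P_{i,k}(r),
\end{equation}
where $(\cdot)_k$ is the rising factorial. To include small $\xi$, we first reexpand the WKB terms in powers of $1+\mu+\hat\xi$. This gives new polynomials $\tilde P_{i,k}$ in $\ell,\vartheta\ell,\dots$, with $\tilde P_{0,0}=-d\ell/2$, and for all admissible $\xi$
\begin{equation}\label{G2}
G=-\sum_{i\le L,\,k}\tilde P_{i,k}(r)\frac{\Gamma(s+k+i/2)}{\Gamma(k+i/2)}\,\hat\xi^k(1+\hat\xi)^{-s-k-i/2}+G_L .
\end{equation}
Both $G_L^*$ and $G_L$ obey the estimate in (\ref{rem}). In particular $G$ is bounded in $(\xi,r)$ for $\Re s>1/2$ and $\xi\ge0$, and its poles are simple and lie in $\cS$. It is regular at $s=0$, where
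\begin{equation}\label{G0}
G(0,\xi,r)=-m(0,\xi;\psi_r)-d\ell/2 .
\end{equation}

\section{Analytic Continuation}\label{s4}

For $z\ge0$ let $u$ be the solution of $(L_\nu+z)u=0$ that lies in the form domain near $r=0$. It has no zeros, because the Dirichlet problem on each interval $(0,r)$ is positive. Rescaling gives $ru'(r)/u(r)=m(r^2z,\nu^2r^{2-2\delta};\psi_r)$. The kernel of $(L_\nu+z)^{-1}$ is $u(y)u(y')\int_{\max(y,y')}^bf^{-d}u^{-2}\dd r$, an integral of positive operators of rank one. Differentiating $F(1)^dm=\fa(u,u)$ with respect to $\mu$, we find
\[
\Tr(L_\nu+z)^{-1}=\int_0^b\frac{\int_0^ru^2f^d\,\dd y}{f^d(r)u^2(r)}\,\dd r=\int_0^b\partial_z\,m(r^2z,\nu^2r^{2-2\delta};\psi_r)\,\frac{\dd r}r .
\]
This is Hadamard's variational formula. Multiply by $z^{-s}/\Gamma(1-s)$, with $1/2<s<1$, and integrate over $z$. All terms are positive, so the integrals may be interchanged, and an integration by parts yields
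\begin{equation}\label{had}
\Gamma(s)\zeta_\nu(s)=\int_0^br^{2s-1}G(s,\nu^2r^{2-2\delta},r)\,\dd r .
\end{equation}
The right side is finite, so the spectrum is discrete. By analyticity (\ref{had}) holds for all $\Re s>1/2$.

For $\delta\ne0$ we introduce the meromorphic functions
\begin{equation}\label{Ai}
I_i(s)=\int_0^bf^{2s+i}r^{-i-1}\gamma_i(s,r)\,\dd r,\qquad A_i(s)=\frac{\Gamma(s+i/2)}{\Gamma(s)}\,\zeta_N\big(s+\tfrac i2\big)I_i(s).
\end{equation}
By (\ref{mellin}), $I_i$ has at most simple poles, at the points where $2\delta s+(\delta-1)i+\alpha=0$. For even $i$ these poles are absent. Indeed $\gamma_0=-s\ell/2$, so $I_0=-f(b)^{2s}/4$. Moreover, replacing $q$ by $-q$ gives a second formal solution of (\ref{ric}). Subtracting the two equations shows that the even part of the WKB series is $-\frac12\vartheta\ln(f^dm_{\rm odd}/r)$, where $m_{\rm odd}$ is the odd part. So for even $i\ge2$ the integrand of $I_i$ is a total derivative, and $I_i$ reduces to a boundary term at $b$.

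\subsection{The Case $\delta\ge1$}

For $\nu>0$ the argument $\xi=\nu^2r^{2-2\delta}$ stays away from $0$. Inserting (\ref{G1}) into (\ref{had}) gives, for large $\Re s$,
\begin{equation}\label{horn}
\zeta(s)=d(0)\zeta_0(s)+\sum_{i=-1}^LA_i(s)+Z(s),\qquad
Z(s)=\frac1{\Gamma(s)}\sum_{\nu>0}d(\nu)\int_0^br^{2s-1}G_L^*(s,\nu^2r^{2-2\delta},r)\,\dd r .
\end{equation}
By (\ref{rem}), $\Gamma Z$ is holomorphic for $\Re s>-\sigma$ as soon as $L+1-2\sigma>d$ and $(\delta-1)(L+1-2\sigma)>2\sigma$. For $\delta>1$ any $\sigma$ can be reached by increasing $L$. For $\delta=1$ we use the $E$-expansion of $G_L^*$ instead, and $\Gamma Z$ acquires simple poles at $s=-\alpha/2$.

Each $\Gamma A_i$ is the product of a function with simple poles in $\cS$ and a function with simple poles in $\cT$. The same description fits the zero modes of the base. By (\ref{had}) and (\ref{mellin}), $\Gamma\zeta_0$ combines the simple poles of $G(s,0,r)$ with simple poles at $s=-\alpha/2$.

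\subsection{The Case $\delta<1$}

Now $\xi$ ranges over the whole positive axis, and we take a second Mellin transform:
\[
\tilde G(s,w,r)=\frac1{\Gamma(w)}\int_0^\infty\xi^{w-1}G(s,\xi,r)\,\dd\xi,\qquad 0<\Re w<\Re s-\tfrac12 .
\]
By (\ref{G2}), $\tilde G$ is the sum of the terms
\[
-\tilde P_{i,k}\,h^{2w}\,\frac{(w)_k\,\Gamma(s+i/2-w)}{\Gamma(k+i/2)}
\]
and of the transform of $G_L$. Since $G_L$ is holomorphic in $\xi\in\Sigma$, its transform is holomorphic for $\Re s>-\sigma$ and $\Re w<(L+1)/2-\sigma$. Rotating the ray of integration shows that its product with $\Gamma(w)$ decays exponentially in $\Im w$. Thus $\tilde G$ is meromorphic on $\mathbb C^2$, with simple poles on the lines $w=s+i/2$, $i\ge-1$. From (\ref{G1}) and from the behavior at $\xi=0$ we obtain
\begin{equation}\label{Gres}
\tilde G=\frac{h^{2s+i}\gamma_i(s,r)}{s+i/2-w}+\text{regular near such a line},\qquad \tilde G(s,0,r)=G(s,0,r).
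\end{equation}
Let $\tilde G_\alpha(s,w)$ be the coefficients of the $E$-expansion of $\tilde G$. They depend only on $\delta$, $d$ and finitely many coefficients of $h$. By (\ref{mellin}), the function
\[
\cY(s,w)=\int_0^br^{2s-2(1-\delta)w-1}\tilde G(s,w,r)\,\dd r
\]
is meromorphic on $\mathbb C^2$, with additional simple poles on the lines
\[
w=w_\alpha(s)=\frac{2s+\alpha}{2(1-\delta)}.
\]
Away from the poles, $\Gamma(w)\cY=O(e^{3|\Im s|-c|\Im w|})$ when the real parts are bounded.

For $w_*>d/2$ and large $\Re s$, Mellin inversion in (\ref{had}) gives
\begin{equation}\label{MB}
\Gamma(s)\zeta_\nu(s)=\frac1{2\pi i}\int_{\Re w=w_*}\Gamma(w)\cY(s,w)\nu^{-2w}\,\dd w\qquad(\nu>0).
\end{equation}
We sum over $\nu$ and move the contour to $\Re w=w_J:=(d-J)/2-1/4$, with $J\ge d$. This is permitted by Lemma \ref{PL} for $\zeta_N$. Since $\cY(s,0)=\Gamma(s)\zeta_0(s)$, the zero modes complete the residue at $w=0$, and
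\begin{equation}\label{left}
\Gamma(s)\zeta(s)=\sum_{j=0}^J\cA^N_{j/2}\,\cY\Big(s,\frac{d-j}2\Big)+\frac1{2\pi i}\int_{\Re w=w_J}\Gamma(w)\zeta_N(w)\cY(s,w)\,\dd w .
\end{equation}
The integral is holomorphic for $\Re s>\max\{w_J+1/2,(1-\delta)w_J\}$, and this bound tends to $-\infty$ with $J$. In the finite sum the two families of lines produce simple poles in $\cS$ and in $\cT$, respectively.

All terms of (\ref{horn}) and (\ref{left}) satisfy an exponential bound of the type required in Lemma \ref{PL}. We have proved the following result.

\begin{theorem}\label{t1}
Let $f$ satisfy (\ref{hyp}), with any $\delta\in\mathbb R$. Then $\Gamma(s)\zeta(s)$ extends meromorphically to $\mathbb C$ through (\ref{horn}) or (\ref{left}). Its poles lie in $\cS\cup\cT$. They are at most double on $\cS\cap\cT$ and simple elsewhere. As $t\to0$,
\begin{equation}\label{heat}
\Tr e^{-t\Delta_M}\sim\sum_{p\in\cS\cup\cT}a_p\,t^{-p}+\sum_{p\in\cS\cap\cT}b_p\,t^{-p}\ln t .
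\end{equation}
\end{theorem}

\subsection{Neumann Conditions and Two Singular Endpoints}

For the Neumann condition at $c=b$, put $n_\nu(z)=u'(b)/u(b)$. If both endpoints satisfy (\ref{hyp}), possibly with different exponents, cut the interval at an interior point $c$. In that case let $n_\nu(z)$ be the sum of the outward logarithmic derivatives at $c$ of the two Friedrichs solutions. In either case the resolvent differs from the one with a Dirichlet condition at $c$ by an operator of rank one with trace $\partial_z\ln n_\nu$. So $\Gamma\zeta_\nu$ changes by $\cM[\ln n_\nu]$.

By Lemma \ref{wkb}, $\ln n_\nu$ has an expansion in a constant, the term $\frac12\ln(z+\nu^2f(c)^{-2})$, and the terms $\nu^{2k}(z+\nu^2f(c)^{-2})^{-k-i/2}$ with $i\ge1$. Summation over $\nu>0$ gives multiples of $f(c)^{2s}\Gamma(s+k+i/2)\zeta_N(s+i/2)$ with $i\ge0$, and a remainder controlled by (\ref{rem}). For $\nu=0$ one expands in $1+z$, after replacing $n_0$ by $n_0/z$ if zero is an eigenvalue. Only simple poles in $\cS$ are added. Theorem \ref{t1} therefore holds in these cases too, with $\cT$ the union of the sets of the singular endpoints.

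\subsection{The Condition $f\sim r^\delta$ Is Not Sufficient}

Let $\delta>1$. The derivation of (\ref{horn}) uses only that all $\vartheta^j\ln h$ are bounded. Under this weaker assumption every term except $A_{-1}$ is still meromorphic for $\Re s>0$, while $A_{-1}$ is a nonzero meromorphic function times $\int_0^bf^{2s-1}\dd r$. Choose $0\le\phi\in C_c^\infty(0,1)$ with $\phi\ne0$, and let $f$ be the inverse of
\[
r(y)=\frac1\delta\int_0^yv^{1/\delta-1}\Big(1+\sum_{n\ge1}\frac1n\,\phi(-\ln v-2^n)\Big)\dd v,\qquad 0<y\le1 .
\]
Then $f/r^\delta\to1$ and all $\vartheta^j\ln h$ are bounded. With $p=2s-1+1/\delta$,
\[
\delta\int_0^bf^{2s-1}\dd r=\frac1p+\int_0^1\phi(x)e^{-px}\dd x\;\sum_{n\ge1}\frac{e^{-2^np}}n .
\]
By Hadamard's gap theorem, the line $\Re s=(\delta-1)/(2\delta)$ is a natural boundary of $\zeta$, whatever $N$ is. Thus the expansion in (\ref{hyp}) cannot simply be dropped.

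\section{Zeta Regularized Functional Determinant}\label{s5}

We return to (\ref{hyp}) and to the Dirichlet condition at $b$. A prime at $s=0$ denotes the coefficient of $s$ in the Laurent series. Put $\kappa=|d\delta-1|/2$, and let $u_\nu$ be the solution $u$ for $z=0$.

Suppose first that $\nu=0$ or $\delta<1$. For $f=r^\delta$, $\nu=0$ and $b=1$, the eigenvalues are the squares of the positive zeros of $J_\kappa$. Their zeta function $\zeta_B$ satisfies $\Gamma(s)\zeta_B(s)=G(s,0,0)/(2s)$, and by \cite{lesch}
\[
\zeta_B(0)=-\frac\kappa2-\frac14,\qquad \zeta_B'(0)=-\ln\frac{\sqrt{2\pi}}{2^\kappa\Gamma(1+\kappa)} .
\]
In (\ref{had}) the difference $G-G(s,0,0)$ is bounded by a positive power of $r$. By (\ref{G0}) its value at $s=0$ is $-\vartheta\ln(r^{-\kappa-1/2}f^{d/2}u_\nu)$. Normalizing $r^{-\kappa-1/2}f^{d/2}u_\nu\to1$ as $r\to0$, we recover the formula of Lesch:
\begin{equation}\label{single}
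\zeta_\nu(0)=\zeta_B(0),\qquad\zeta_\nu'(0)=\zeta_B'(0)-\ln\big(f(b)^{d/2}u_\nu(b)\big).
\end{equation}

For $\delta>1$ and $\nu>0$ we normalize instead $u_\nu\sim f^{(1-d)/2}\exp(\nu\int_b^r\dd y/f)$ as $r\to0$. Take $L=d$ in (\ref{horn}). Then $\Gamma Z$ is regular at $0$, so $Z(0)=0$. By (\ref{rem}), $Z'(0)$ is minus the sum over $\nu$ of the integrated WKB remainders at $z=0$, that is,
\begin{equation}\label{Z}
Z'(0)=-\sum_{\nu>0}d(\nu)\big(\ln u_\nu(b)-\{\ln u_\nu(b)\}_d\big).
\end{equation}
Here $\{\cdot\}_d$ collects the terms $\nu^{-\beta}\ln^k\nu$ with $\beta\le d$ of the expansion for large $\nu$.

For $\delta<1$, $\delta\ne0$, take $w_*$ in (\ref{MB}) slightly larger than $d/2$, and continue $s$ towards $0$ through nonreal values. The poles $w=s+i/2$ with $i\le d$ and $w=w_\alpha(s)$ with $\alpha\le d(1-\delta)$ cross the contour. By (\ref{Gres}),
\begin{equation}\label{right}
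\begin{gathered}
\zeta_\nu(s)=\sum_{i=-1}^d\frac{\Gamma(s+i/2)}{\Gamma(s)}I_i(s)\nu^{-2s-i}+\sum_{\alpha\le d(1-\delta)}c_\alpha(s)\nu^{-2w_\alpha(s)}+Z_\nu(s),\\
c_\alpha(s)=\frac{\Gamma(w_\alpha(s))\,\tilde G_\alpha(s,w_\alpha(s))}{2(1-\delta)\Gamma(s)} .
\end{gathered}
\end{equation}
The remaining integral $\Gamma Z_\nu$ is holomorphic and $O(\nu^{-2w_*})$ near $s=0$. The same shift after summation over $\nu$ produces the terms $A_i$, the new terms
\[
B_\alpha(s)=c_\alpha(s)\,\zeta_N(w_\alpha(s)),
\]
and $Z=\sum_{\nu>0}d(\nu)Z_\nu$. Again $Z(0)=0$, and (\ref{Z}) follows from (\ref{single}) and (\ref{right}).

The function $c_0$ does not depend on $h$. For $h=1$ and $\hat\kappa=\kappa/(1-\delta)$ we have, in terms of the modified Bessel function,
\[
u_\nu=\Gamma(1+\hat\kappa)\Big(\frac{\nu}{2-2\delta}\Big)^{-\hat\kappa}r^{(1-d\delta)/2}\,\mathrm I_{\hat\kappa}\Big(\frac{\nu r^{1-\delta}}{1-\delta}\Big).
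\]
Use $\mathrm I_{\hat\kappa}(y)\sim e^y/\sqrt{2\pi y}$ and compare the terms of order $\nu^0$ in (\ref{single}) and (\ref{right}). The result is
\begin{equation}\label{c0}
c_0(0)=-\frac\kappa2,\qquad c_0'(0)=\kappa\ln2+\ln\frac{\Gamma(1+\kappa)}{\Gamma(1+\hat\kappa)}-\hat\kappa\ln(2-2\delta)-\frac12\ln(1-\delta).
\end{equation}
If $\alpha>0$ and $\alpha/(1-\delta)$ is not an integer, then $c_\alpha(0)=0$, and $-c_\alpha'(0)$ is the coefficient of $\nu^{-\alpha/(1-\delta)}$ in $\ln u_\nu(b)$.

Finally, a pole of $\zeta$ at $0$ is a double pole of $\Gamma\zeta$. In (\ref{horn}) it can only come from the $A_i$, and in (\ref{left}) only from $\cY(s,i/2)$ with $-1\le i\le d$. Its coefficient is given by (\ref{mellin}), (\ref{Gres}) and $\gamma_i(0,r)=-P_i(1,r)/\Gamma(i/2)$. We summarize.

\begin{theorem}\label{t2}
For every $\delta$, the function $\zeta$ is regular at $0$ if and only if the number
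\begin{equation}\label{res0}
\Res_{s=0}\zeta=-\frac1{2\max\{1,\delta\}}\sum_{i=-1}^d\frac{\cA^N_{(d-i)/2}}{\Gamma(i/2)}\Big[\Big(\frac fr\Big)^iP_i(1,r)\Big]_0
\end{equation}
vanishes. For $\delta\ne0,1$, with $\zeta_0'(0)$ and $Z'(0)$ given by (\ref{single}) and (\ref{Z}),
\begin{equation}\label{det}
\zeta'(0)=d(0)\zeta_0'(0)+Z'(0)+\sum_{i=-1}^dA_i'(0)+\sum_{\alpha\le d(1-\delta)}B_\alpha'(0).
\end{equation}
\end{theorem}

The last sum is empty for horns. The residue vanishes for $f=r^\delta$ with $\delta\ne1$. It equals $-1/64$ for $f=r^2+r^3$ and $N=S^3$, so the double poles allowed by Theorem \ref{t1} do occur.

For surfaces, (\ref{det}) can be evaluated in closed form. Let $N$ be the circle of length $2\pi$, let $\delta\ne0$, and assume $|1-\delta|\notin E$. For $\delta<1$ we have $u_\nu=(1-\delta)\nu^{-1}\sinh(\nu\int_0^r\dd y/f)$. Hence $B_\alpha'(0)=0$ for $\alpha>0$, and $Z'(0)=-2\sum_n\ln(1-e^{-2nY})$ with $Y=\int_0^b\dd r/f$. For $\delta>1$ we have $u_\nu=\exp(\nu\int_b^r\dd y/f)$ and $Z'(0)=0$. In both cases $\zeta_N(w)=2\zeta_R(2w)$, with $\zeta_R$ the Riemann zeta function, and $P_1(1,r)=0$. With Hadamard finite parts at $r=0$, (\ref{Ai}) gives
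\[
A_{-1}'(0)=\frac16\int_0^b\frac{\dd r}f,\qquad A_0'(0)=\frac12\ln\big(2\pi f(b)\big),\qquad A_1'(0)=\int_0^b\Big(\frac{f'^2}{6f}+\frac{f''}2\Big)\dd r .
\]
Adding (\ref{single}) and, for $\delta<1$, the term $B_0'(0)$ from (\ref{c0}), we obtain
\[
-\ln\det\Delta_M=\frac16\int_0^b\frac{1+f'^2}f\,\dd r+\frac{f'(b)}2+
\begin{cases}
\displaystyle\ln\frac\pi Y-2\sum_{n\ge1}\ln(1-e^{-2nY}),&\delta<1,\\[3mm]
\displaystyle\frac{\delta-1}2\ln2+\ln\Gamma\Big(\frac{\delta+1}2\Big),&\delta>1 .
\end{cases}
\]

\section{Coefficients of the Heat Kernel Asymptotic Expansion}\label{s6}

The coefficients $a_p$ and $-b_p$ in (\ref{heat}) are those of $(s-p)^{-1}$ and $(s-p)^{-2}$ in (\ref{horn}) multiplied by $\Gamma(s)$, or in (\ref{left}). The simple poles are evaluated by (\ref{mellin}) and (\ref{Gres}). For $\delta\ge1$, note that $G(s,0,r)$ has residue $\gamma_i(-i/2,r)$ at $s=-i/2$. The zero modes therefore restore the term $d(0)$ missing from the residue of $\Gamma\zeta_N$ at $0$. This gives the following formulas.

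\begin{theorem}\label{t3}
Let $\delta\ne0$. If $p=(D-n)/2\notin\cT$, then
\[
a_p=\sum_{i=-1}^{n-1}\cA^N_{(n-1-i)/2}\,I_i(p).
\]
If $p\in\cT\setminus\cS$, then
\begin{align*}
a_p&=\frac1{2\delta}\sum_{i\ge-1\ \rm odd}\Gamma\big(p+\tfrac i2\big)\zeta_N\big(p+\tfrac i2\big)\big[f^{2p+i}r^{-i}\gamma_i(p,r)\big]_0+\frac{d(0)}2\big[r^{2p}G(p,0,r)\big]_0&&(\delta\ge1),\\
a_p&=\frac12\sum_{(1-\delta)(d-j)-\alpha=2p}\cA^N_{j/2}\,\tilde G_\alpha\Big(p,\frac{d-j}2\Big)&&(\delta<1),
\end{align*}
except that for $\delta=1$ the residue of $\Gamma Z$ at $p$ must be added, and the sum is restricted to $i\le L$.
\end{theorem}

The first formula is that of \cite{FK}, with the integrals regularized and the boundary terms at the singular end removed. For a horn the first new term is
\[
\frac1{4\delta\sqrt\pi}\,\Gamma\Big(-\frac1{2\delta}\Big)\zeta_N\Big(-\frac1{2\delta}\Big)\,t^{-(\delta-1)/(2\delta)},
\]
which is a global invariant of $N$. For $\delta<1$ the new terms are linear in the heat coefficients of $N$. The first one has exponent $p_0=d(1-\delta)/2$, and if $p_0\notin\cS$ its coefficient is
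\begin{equation}\label{tip}
a_{p_0}=\frac{(1-\delta)\Gamma(p_0)\,c_0(p_0)}{(4\pi)^{d/2}\Gamma(d/2)}\operatorname{Vol}(N).
\end{equation}

\begin{lemma}\label{sign}
If $-1/d<\delta<0$, then $c_0(p_0)<0$.
\end{lemma}
\begin{proof}
Put $s_1=(\delta-1)/(2\delta)$, so that $0<p_0<s_1$. For $s>s_1$, let $b\to\infty$ in (\ref{had}), with $f=r^\delta$ and $\nu=1$. This shows that $c_0$ is the zeta function of the Friedrichs operator
\[
H=-\partial_x^2+(\kappa^2-\tfrac14)x^{-2}+x^{-2\delta}\quad\text{on }(0,\infty).
\]
By (\ref{Gres}), the only pole of $\Gamma c_0$ with $\Re s>0$ is $s_1$. Its residue $C_1$ satisfies
\[
C_1t^{-s_1}=(4\pi t)^{-1/2}\int_0^\infty e^{-tx^{-2\delta}}\dd x .
\]
By Lemma \ref{PL}, $\Tr e^{-tH}-C_1t^{-s_1}=O(t^{-\epsilon})$ as $t\to0$, for all $\epsilon>0$. Hence
\[
\Gamma(s)c_0(s)=\int_0^\infty t^{s-1}\big(\Tr e^{-tH}-C_1t^{-s_1}\big)\dd t\qquad(0<s<s_1).
\]
The Golden--Thompson inequality \cite{simon} states that $\Tr e^{-tH}\le(4\pi t)^{-1/2}\int e^{-tU}\dd x$, where $U$ is the potential. Since $\kappa>1/2$, the integrand above is negative.
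\end{proof}

\section{Metrics That Are Not Warped Products}\label{s7}

Let $N$ now be closed and connected. Let $M$ be compact, possibly with a smooth Dirichlet boundary, outside an end $(0,b]\times N$ on which the metric is
\begin{equation}\label{gen}
\dd r^2+r^{2\delta}\g_r .
\end{equation}
We assume that all $\vartheta^j\g_r$ have $E$-expansions in $C^\infty(N)$, and that $\g_0$ is a metric. The \emph{model} is the warped product with $f=r^\delta$ over $(N,\g_0)$. It is quasi-isometric to the end. By Theorem \ref{t1} and a partition of unity, $\Tr(1+\Delta_M)^{-n}<\infty$ for a large integer $n>D$, which we fix.

We use the \emph{locality} of the heat kernel \cite{CGT}. Suppose that two manifolds are isometric within distance $\varrho$ of the support of a bounded function $\phi$. Then for $t\le\varrho^2$ and every $K$, their traces $\Tr(\phi e^{-t\Delta})$ differ by $O((t/\varrho^2)^K)$ times the sum of the two traces $\Tr(1+\varrho^2\Delta)^{-n}$. This follows by writing $e^{-t\Delta}$ as a superposition of the operators $\cos(y\sqrt\Delta)$ and cutting off at $|y|=\varrho$. Below, those two traces are always bounded by a fixed power of $1/\varrho$.

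For a scale $r\le b$, let $x$ be the radial coordinate divided by $r$. Let $\chi(x)$ be smooth, equal to $1$ near $0$ and supported in $[0,1/4]$, and put
\[
X(t,r)=\Tr\big(\chi(x)e^{-t\Delta_M}\big).
\]
By locality, $\Tr e^{-t\Delta_M}-X(t,b)$ has a classical expansion with exponents in $\cS$. On the end, $r^2\Delta_M$ is the Laplacian of $\dd x^2+\hbar^{-2}x^{2\delta}\g_{rx}$, where $\hbar=r^{1-\delta}$. We write $\Omega$ for the ratio of the volume forms of $\g_{rx}$ and $\g_0$, and $\mathcal C$ for the contour $1+e^{\pm3\pi i/4}[0,\infty)$. Finally, put $\cT_1=\cT$ for $\delta\le1$ and $\cT_1=\{-\alpha/2-j(\delta-1):j\in\mathbb N_0,\ \alpha\in E\}$ for $\delta>1$.

\begin{lemma}\label{three}
Let $K>0$, let $\gamma>0$ be small enough, and put $r_1=t^{1/2-\gamma}$. Put $r_2=r_1$ if $\delta\le1$, and $r_2=t^{1/(4\delta)}$ if $\delta>1$. Up to errors $O(t^K)$, the following hold with finite sums.
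\begin{enumerate}
\item[(a)] For $r\asymp r_1$: $\ X=\sum_{p\in\cT_1}r^{-2p}X_p(t/r^2)$.
\item[(b)] For $\delta>1$ and $r_1\lesssim r\lesssim r_2$: $\ r\partial_rX=\sum_{j,\alpha}(\sqrt t/r)^{2j-1}r^\alpha X_{j,\alpha}(t/r^{2\delta})$.
\item[(c)] For $r\gtrsim r_2$: $\ r\partial_rX=\sum_{p\in\cS}t^{-p}X^{\rm loc}_p(r)$.
\end{enumerate}
\end{lemma}

\subsection{The Inner Region for $\delta\le1$}

By locality we may restrict to $0<x<1$, with a Dirichlet condition at $x=1$. Let $\fa$ and $\fb$ be the Dirichlet form and the $L^2$ product of the rescaled metric, both multiplied by $\hbar^d$. Let $\fa_0,\fb_0$ be those of the model. We regard them as maps $V\to V^*$, where $V$ is now the form domain with norm $\fa_0^{1/2}$. With $\theta=t/r^2$,
\[
X=\frac{(n-1)!}{2\pi i}\,\theta^{1-n}\int_{\mathcal C}e^{\theta\mu}\,\Tr\Big(\chi\big((\fa+\mu\fb)^{-1}\fb\big)^n\Big)\dd\mu .
\]
It suffices to expand the last trace in the powers $r^\alpha\hbar^{j-d}$, with errors polynomial in $\mu$. Indeed, such errors cost a power of $\theta^{-1}\asymp t^{-2\gamma}$, which is harmless for small $\gamma$.

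Treat $\hbar\le1$ as an independent parameter. Then $\fa$ and $\fb$ have $E$-expansions, uniformly in $\hbar$, whose coefficients are sums of products $cB$. Either $c$ is $\partial_x^*x^\alpha\partial_x$ or $x^\alpha$ and $B$ is a function on $N$, or $c=x^{\alpha-2\delta}$ and $B$ has order two. Here and below, $B$ \emph{has order $l$} means that $B=\hbar^l\tilde B$ for a fixed differential operator $\tilde B$ on $N$ of order at most $l$.

The resolvents $(\fa+\mu\fb)^{-1}$ and $R=(\fa_0+\mu\fb_0)^{-1}$ are bounded from $V^*$ to $V$, uniformly on $\mathcal C$. The inclusion $V\to L^2$ lies in the Schatten class of order $2n$, and the $2n$-th power of its norm is $O(\hbar^{-2n})$, by comparison with $\hbar=1$. The resolvent identity and H\"older's inequality thus reduce the problem to the traces of the words
\[
\chi\,Rc_1B_1\cdots Rc_mB_m,
\]
in which at least $n$ of the $c_j$ have the form $x^\alpha$. For $\delta=1$ these words do not depend on $r$, and (a) follows.

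For $\delta<1$ we move the $B_j$ to the right, as in the commutator expansions of \cite{CM}. Let $\Delta_0$ be the Laplacian of $\g_0$ and $\Lambda=(1+\hbar^2\Delta_0)^{1/2}$. By (\ref{hardy}), $\fa_0(u)\asymp\|\partial_xu\|^2+\|x^{-\delta}\Lambda u\|^2$. In the scales $\Lambda^{-a}V$ and $\Lambda^{-a}V^*$, and uniformly in $\hbar$, an operator $B$ of order $l$ lowers $a$ by $l$, and $x^{\alpha-2\delta}$ raises $a$ by two. The operators $\chi$, $R$ and the other $c_j$ preserve $a$. So any word that does not lower $a$ in total has trace norm $O(\hbar^{-2n})$. Now $B$ commutes with every $c_j$, and
\[
BR=RB+\hbar\,Rx^{-2\delta}B'R,\qquad B'=\hbar^{-1}[\hbar^2\Delta_0,B]\ \text{ of order }l+1 .
\]
Iterating, and discarding words that carry a high power of $\hbar$, we are left with nonnegative powers of $\hbar$ times words $\chi Rc_1\cdots Rc_mB$. In such a word $B$ has some order $l$, and at least $l/2$ of the $c_j$ have the form $x^{\alpha-2\delta}$. Its trace is
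\[
\hbar^l\sum_\nu\Psi(\hbar^2\nu^2)\Tr(\Pi_\nu\tilde B),
\]
where $\Pi_\nu$ are the spectral projections of $\Delta_0$. The function $\Psi(\xi)$ is the trace of the one-dimensional word in which $\hbar^2\Delta_0$ is replaced by $\xi$. It is holomorphic in $\Sigma$ and is $O((1+|\xi|)^{-l/2-w_*})$ for some $w_*>d/2$, by (\ref{MB}) at $s=n$.

Let $\tilde\Psi$ be the Mellin transform of $\Psi$. It decays exponentially, and $\tilde\Psi/\Gamma$ is holomorphic for $\Re w<l/2+w_*$. The sum over $\nu>0$ equals
\[
\frac1{2\pi i}\int\tilde\Psi(w)\,\hbar^{l-2w}\Tr(\tilde B\Delta_0^{-w})\,\dd w .
\]
Since $\Tr(\tilde Be^{-t\Delta_0})$ has an expansion in the powers $t^{(j-d-l)/2}$ \cite{gilkey}, Lemma \ref{PL} lets us move the contour to the left. This gives an expansion in the powers $\hbar^{j-d}$, and proves (a) for $\delta<1$.

\subsection{The Inner Region for $\delta>1$}

Now $\hbar\to\infty$. By locality we restrict to $0<x<1$ and, for $x\ge1/2$, interpolate the family $\g_{rx}$ linearly to $\g_0$, which it equals for $x\ge3/4$. We call the new family $\g$. The spectrum of the model below $c\hbar^2$ consists of the squares of the zeros of $J_\kappa$. Let $\lambda_0$ be the $j$-th of them, with eigenfunction $v_0=x^{-\kappa}J_\kappa(\sqrt{\lambda_0}\,x)$. Take $\gamma'$ small and $j\le r^{-\gamma'}$. By the min-max principle the $j$-th eigenvalue $\lambda$ is within $o(1)$ of $\lambda_0$, so it is simple and uniformly separated from the others. If $\gamma$ is small compared with $\gamma'$, the higher eigenvalues contribute $O(r^\infty)$ to $X$.

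With $\vartheta=x\partial_x$, the eigenvalue equation is
\[
-\big(\vartheta^2+(2\kappa+\vartheta\ln\Omega)\vartheta\big)u+\hbar^2x^{2-2\delta}\Delta_{\g}u=\lambda x^2u .
\]
We solve it formally with $u=v(x)+\hbar^{-2}x^{2\delta-2}y$, where $y$ has mean zero on $(N,\g_0)$. The unknowns $v,y,\lambda$ are series in $r^\beta$, with $-\beta/2\in\cT_1$ and leading terms $v_0,0,\lambda_0$. Fix a positive $\gamma_0\le1$ below $2\delta-2$ and all positive elements of $E$. Let $\mathcal E$ be the class of smooth functions that depend only on $x$ for $x\ge3/4$, and that are $O(x^{\gamma_0})$ together with all derivatives by $\vartheta$ and along $N$. At order $r^\beta$ the equation reads
\[
-(\vartheta^2+2\kappa\vartheta+\lambda_0x^2)v_\beta+\Delta_0y_\beta=\lambda_\beta x^2v_0+F_\beta,
\]
where $F_\beta\in\mathcal E$ is determined by the earlier terms.

The part of mean zero gives $y_\beta\in\mathcal E$, which vanishes for $x\ge3/4$. The mean is an inhomogeneous Bessel equation. Variation of constants from $x=0$ gives a solution $v_\beta\in\mathcal E$, and $\lambda_\beta$ is fixed by $v_\beta(1)=0$. By the standard bounds for Bessel functions, all constants grow at most polynomially in $j$.

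Since $d\delta>1$, the truncated series lies in the form domain. It solves the eigenvalue problem with an error in $x^{-2}\mathcal E$ of size $O(r^{K'}j^C)$, where $K'$ is as large as we wish. By (\ref{hardy}), the same bound holds in the dual of the form domain. The spectral gap then shows, for small $\gamma'$, that the true eigenvalue and the normalized eigenfunction $u_j$ have these expansions, with errors $O(r^{K'}j^{C})$. We insert them into $\sum_je^{-\theta\lambda}\langle\chi u_j,u_j\rangle$ and extend the sums defining the coefficients to all $j$, at a cost $O(r^\infty)$. The total error is $O(r^{K'}\theta^{-C})$, which proves (a).

\subsection{The Intermediate and Outer Regions}

Put $\varphi=-x\chi'$, so that $r\partial_rX=\Tr(e^{-t\Delta_M}\varphi)$. For (b), let $\epsilon=\sqrt t/r$ and $\tau=t/r^{2\delta}$. Then
\[
t\Delta_M=-\epsilon^2(\partial_x^2+\mathsf H\partial_x)+\tau\mathsf A,\qquad \mathsf H=\frac{d\delta}x+\partial_x\ln\Omega,\quad \mathsf A=x^{-2\delta}\Delta_{\g_{rx}} .
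\]
For $\eta\in\mathbb R$ and $\mu\in\mathcal C$ let $R=(\eta^2+\mu+\tau\mathsf A)^{-1}$, acting on $L^2(N)$. Its norm is $O((1+\eta^2)^{-1})$, and a product of $n$ such factors has trace norm $O(1+\tau^{-d/2})$. If $B$ is a second-order operator on $N$ that annihilates constants, elliptic regularity gives $\|Bu\|\le C\|\mathsf Au\|$. So $\tau BR$ is bounded \emph{uniformly in $\tau>0$}. This applies to the $x$-derivatives of $\mathsf A$, and to the coefficients and errors of their $E$-expansions. Define
\[
q_{-1}=0,\qquad q_0=\varphi R,\qquad q_k=R\big[i\eta(2\partial_x+\mathsf H)q_{k-1}+(\partial_x^2+\mathsf H\partial_x)q_{k-2}\big].
\]
By induction, $q_k$ and its $x$-derivatives are sums of terms of the form $\eta^a$ times a product of uniformly bounded operators and $(k+2+a)/2$ factors $R$. Each derivative in $\mu$ adds one factor $R$.

Let $\tilde\varphi\in C_c^\infty(0,1)$ equal $1$ on $\operatorname{supp}\varphi$. Let $\operatorname{Op}(q)$ be the operator with kernel
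\[
\frac1{2\pi\epsilon}\int e^{i(x-x')\eta/\epsilon}q(x,\eta)\,\dd\eta\;\tilde\varphi(x').
\]
Writing $q$ as the integral of $\partial_xq$ shows that its trace norm is at most $C\epsilon^{-1}\iint\|\partial_xq\|_1\,\dd x\,\dd\eta$. By construction, for large $K'$,
\[
(t\Delta_M+\mu)\operatorname{Op}\Big(\sum_{k<K'}\epsilon^kq_k\Big)=\varphi+O\big(\epsilon^{K'-1}(1+\tau^{-d/2})\big)\quad\text{in trace norm}.
\]
We apply the resolvent, integrate against $e^\mu$, and integrate by parts $n$ times in $\mu$. Up to the same error,
\[
r\partial_rX=\sum_{k<K'}\frac{(-1)^n\epsilon^{k-1}}{4\pi^2i}\int_{\mathcal C}\iint e^\mu\,\Tr\partial_\mu^nq_k\,\dd x\,\dd\eta\,\dd\mu .
\]
The terms with odd $k$ are odd in $\eta$ and vanish. The others have $E$-expansions in $r$ at fixed $\tau$, by the resolvent identity, with errors uniform up to the factor $1+\tau^{-d/2}$. In the range of (b) we have $\epsilon\lesssim t^\gamma$, $r\lesssim t^{1/(4\delta)}$ and $\tau\gtrsim t^{1/2}$. This proves (b).

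For (c), the geometry near $\operatorname{supp}\varphi$ is uniformly bounded at the length scale $\varrho=r^{\max\{1,\delta\}}$, and $t/\varrho^2$ is at most a positive power of $t$. Cover the support by $O(r^{-C})$ coordinate cubes of size $\varrho$. By locality, each rescaled cube may be placed in a torus whose metric lies in a bounded family. The classical expansion on these tori is uniform and gives (c). This completes the proof of Lemma \ref{three}.

\subsection{Matching the Regions}

The three expansions are joined by a discrete version of the singular asymptotics argument of Br\"uning and Seeley \cite{BS}. For $\rho\in[1/2,1]$ let $S_c$ be the substitution $(t,r)\mapsto(\rho^2t,\rho^cr)$. Let $Q_a,Q_b,Q_c$ be the polynomials $\prod_p(1-\rho^{2p}S)$, taken over the exponents occurring in (a), (b) and (c). In (b) these are the numbers $((\delta-1)(1-2j)-\alpha)/(2\delta)\in\cT$. We write $\equiv$ for equality up to $O(t^{K-1})$, uniformly in $\rho$. Lemma \ref{three} has three consequences:
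\begin{itemize}
\item $Q_a(S_1)X\equiv0$ for $r\asymp r_1$;
\item $W=Q_b(S_{1/\delta})X$ is independent of $r$, up to $\equiv$, for $r_1\lesssim r\lesssim r_2$;
\item $Q_c(S_0)X$ is independent of $r$, up to $\equiv$, for $r\gtrsim r_2$.
\end{itemize}
All the substitutions commute. For $\delta\le1$ it follows that
\[
Q_a(S_0)Q_c(S_0)X(t,b)\equiv Q_a(S_1)Q_c(S_0)X(t,r_1)\equiv0 .
\]
For $\delta>1$ put $X_*(t)=X(t,t^{1/(2\delta)})$. Then $Q_b(S_0)X_*\equiv W(t,r)$ for every $r$ in the intermediate range, and so
\begin{align*}
Q_a(S_0)Q_b(S_0)X_*&\equiv Q_a(S_1)W(t,r_1)\equiv0,\\
Q_c(S_0)Q_b(S_0)\big(X(t,b)-X_*\big)&\equiv Q_c(S_0)\big(Q_b(S_0)X(t,b)-W(t,r_2)\big)\equiv0 .
\end{align*}
Here $r_1$ and $r_2$ are values of the independent variable $r$. The last bracket is a combination of differences $X(t',b)-X(t',r')$ with $t'\asymp t$ and $r'\asymp r_2$.

Suppose now that $\prod_p(1-\rho^{2p}S_0)F\equiv0$ for a function $F(t)=O(t^{-C})$. Then
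\[
\prod_p\big(1-\rho^{2(p-s)}\big)\int_0^1t^{s-1}F(t)\,\dd t
\]
is holomorphic for $\Re s>1-K$, and bounded in strips uniformly in $\rho$. Since $\rho$ is arbitrary, the integral has poles only at the points $p$, of order at most their multiplicity in the product. The choice $\rho=e^{-1/(2|\Im s|)}$ shows that it is bounded in strips for $|\Im s|\ge1$. Lemma \ref{PL} therefore applies to $\zeta$.

Finally, for $\delta<1$, the term with exponent $p_0$ in (a) comes only from the unperturbed word. It is absent from the difference of $X$ and the corresponding function of the model. Applying the same argument to this difference, we arrive at the following result, in which zero eigenvalues are omitted from $\zeta$.

\begin{theorem}\label{t4}
For the Friedrichs Laplacian of the metric (\ref{gen}), with any $\delta\in\mathbb R$, the function $\Gamma(s)\zeta(s)$ extends meromorphically to $\mathbb C$. Its poles have order at most two and lie in $\cS\cup\cT\cup\cT_1$, and
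\[
\Tr e^{-t\Delta_M}\sim\sum_{p\in\cS\cup\cT\cup\cT_1}(a_p+b_p\ln t)\,t^{-p}.
\]
For $\delta\le1$, $b_p=0$ unless $p\in\cS\cap\cT$. If $\delta<1$ and $p_0\notin\cS$, then $a_{p_0}$ is given by (\ref{tip}), with the volume of $(N,\g_0)$.
\end{theorem}

The gas giant metrics of \cite{CDHT} have the form (\ref{gen}), with $\delta=-\beta/2<0$ in their notation and $E=(1-\delta)\mathbb N_0$. Their volume is finite when $\delta>-1/d$, and then $d/2<p_0<D/2$. Theorem \ref{t4}, Lemma \ref{sign} and the Weyl law of \cite{CDHT} give the second term.

\begin{corollary}\label{gas}
If $-1/d<\delta<0$, then
\[
\Tr e^{-t\Delta_M}=\frac{\operatorname{Vol}(M)}{(4\pi t)^{D/2}}+a_{p_0}\,t^{-d(1-\delta)/2}+o\big(t^{-d(1-\delta)/2}\big),\qquad a_{p_0}<0 .
\]
In this range the spectrum therefore determines $\delta$ and $\operatorname{Vol}(N,\g_0)$.
\end{corollary}

\section{Concluding Remarks}

The continuation of \cite{FK} extends to singular endpoints of every real order, and the complete heat trace expansion persists when the metric of the cross section varies with $r$. The two sides of the conical exponent behave differently. For $\delta>1$ the singular point contributes values of $\zeta_N$, in general at nonclassical arguments. For $\delta<1$ it contributes the local invariants of $N$, multiplied by constants from a one-dimensional problem.

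Some questions are left open. We have a determinant formula only for warped products, and for general metrics we have identified only the first new heat coefficient, when $\delta<1$. We have not determined whether that coefficient can vanish for $0<\delta<1$. Other self-adjoint extensions, differential forms and edge singularities are not treated. The Laurent coefficients at $s=-1/2$ are contained in (\ref{horn}) and (\ref{left}), so the Casimir energy of these geometries could now be studied.

\end{document}
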